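\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate,hyperref}

\newcommand{\icsenum}{\textnormal{\textsc{ICS}$\cdot$\textsc{Enum}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\pdeg}{\mathrm{pdeg}}
\newcommand{\cdeg}{\mathrm{cdeg}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\inte}{\mathrm{int}}
\newcommand{\GR}{\mathrm{GR}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}

\title{Enumerating the irreducible closed sets of a convex geometry of bounded degree:\\ optimal exponent without acyclicity}
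\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the enumeration of the irreducible closed sets of a closure system given by an implicational base of size $N$.
Defrain, Ohana and Vilmin solved this problem in incremental-polynomial time for acyclic bases of bounded premise- or conclusion-degree, and asked whether polynomial delay or fixed-parameter time is possible.
We remove the acyclicity assumption and determine the exponent.
In every convex geometry of premise- or conclusion-degree at most $k$, the delay after the $i^\text{th}$ solution can be bounded by $i^{k-1}\cdot\poly(N)$, with a polynomial independent of $k$.
Under the Strong Exponential Time Hypothesis this exponent is optimal for every $k\ge2$, even for acyclic bases in which both degrees are at most $k$.
A fixed-parameter algorithm would imply $\mathsf{FPT}=\mathsf{W[2]}$.
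The algorithm extends to a connectivity parameter which is at most both degrees.
For the reverse translation, we show that acyclicity can be dropped for the premise-degree, but not for the conclusion-degree unless $\mathsf{NP}=\mathsf{RP}$.

\medskip\noindent\textbf{Keywords:} algorithmic enumeration, convex geometries, antimatroids, implicational bases, irreducible closed sets, saturation algorithms, fine-grained complexity.
\end{abstract}

\section{Introduction}

A finite closure system is usually too large to be stored, and is handled through one of two representations.
An \emph{implicational base} lists rules $A\to B$ that the closed sets must obey.
The \emph{irreducible closed sets} generate all closed sets by intersection.
Either representation may be exponentially larger than the other, and translating between them is a classical task in Horn logic, databases and lattice theory~\cite{Kha95,Wil17}.
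We write \icsenum{} for the problem of listing the irreducible closed sets from a base.
Throughout, $N$ is the size of the base and $s$ is the number of irreducible closed sets.

We measure efficiency in the usual output-sensitive way~\cite{JYP88}.
An algorithm is \emph{output-polynomial} if it stops within $\poly(N+s)$ time.
Its \emph{$i^\text{th}$ delay} is the time between the $i^\text{th}$ output and the next output, or termination; the first output is always required within $\poly(N)$ time.
The algorithm is \emph{incremental-polynomial} if the $i^\text{th}$ delay is $\poly(N+i)$, and it has \emph{polynomial delay} if this delay is $\poly(N)$.

Babin~\cite{Bab26} recently proved that \icsenum{} has no output-polynomial algorithm unless $\mathsf{P}=\mathsf{NP}$, even for acyclic bases with premises of size at most three.
For ranked convex geometries and some generalizations, the problem reduces to hypergraph dualization~\cite{DNV21,NV23}.
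Dualization itself is not output-polynomial under the Exponential Time Hypothesis~\cite{KKW26}.
On the positive side, Defrain, Ohana and Vilmin~\cite{DOV25} considered the \emph{premise-degree} and the \emph{conclusion-degree}, that is, the largest number of premises, or of conclusions, containing the same element.
Their main theorem gives delay $(N+i)^{O(k)}$ on acyclic bases in which one of these degrees is at most $k$.
To our knowledge this is still the best result for these parameters.
They ask whether it can be improved to polynomial delay or to fixed-parameter time, and whether it extends to larger classes, such as lower-bounded closure systems.

We address these three questions.
Acyclic bases define particular \emph{convex geometries}.
Our first theorem holds for all convex geometries, and the base of small degree need not be the one we are given.

\begin{theorem}\label{thm:main}
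There is an algorithm that, given $k\geq 1$ and any implicational base of a convex geometry of premise- or conclusion-degree at most $k$, enumerates its irreducible closed sets with $i^\text{th}$ delay $i^{k-1}\cdot\poly(N)$.
Its total time is thus $s^k\cdot\poly(N)$.
The polynomial does not depend on $k$.
\end{theorem}

Our second theorem shows that the exponent is the right one, already in the setting of~\cite{DOV25}.
Let $\B_k$ be the class of acyclic bases whose premise- and conclusion-degree are both at most $k$, and in which each element occurs in at most $k+1$ implications.

\begin{theorem}\label{thm:lower}
\leavevmode
\begin{enumerate}[(i)]
\item Let $k\ge2$ and $c>0$. If \icsenum{} can be solved on $\B_k$ in total time $s^c\cdot\poly(N)$, then the satisfiability of CNF formulas with $h$ variables and $m$ clauses can be decided in time $2^{ch/k}\cdot\poly(h+m)$.
\item Unless $\mathsf{FPT}=\mathsf{W[2]}$, no algorithm solves \icsenum{} on all the classes $\B_k$ in total time $f(k)\cdot\poly(N+s)$ with $f$ computable.
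\end{enumerate}
\end{theorem}

In~(i), the Strong Exponential Time Hypothesis (SETH)~\cite{IP01} forces $c\ge k$.
Under SETH, polynomial delay is therefore impossible even for acyclic bases in which each element occurs in at most three implications.
This answers \cite[Question~8.1]{DOV25} for \icsenum{} in the negative.

The two degrees have a common relaxation.
The \emph{connectivity} of a base is the largest number of internally disjoint chains of implications leading from one element to another; see Section~\ref{sec:conn}.
It is at most the minimum of the two degrees, and it may be $1$ while both are large.

\begin{theorem}\label{thm:conn}
Given a base of connectivity $\kappa$ of a convex geometry, the irreducible closed sets can be enumerated with $i^\text{th}$ delay $i^{\kappa}\cdot\poly(N)$.
\end{theorem}

The reverse translation is solved in polynomial time in \cite[Theorem~1.2]{DOV25} for acyclic convex geometries in which either degree is bounded.
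Without acyclicity, the two degrees behave differently.

\begin{theorem}\label{thm:reverse}
Suppose that a convex geometry on $n$ elements is given by its $s$ irreducible closed sets.
\begin{enumerate}[(i)]
\item If its premise-degree is at most $k$, where $k\ge1$, a minimum implicational base can be computed in time $s^k\cdot\poly(n,k)$.
\item Unless $\mathsf{NP}=\mathsf{RP}$, no polynomial-time algorithm computes an implicational base whenever the conclusion-degree is at most $4$.
\end{enumerate}
\end{theorem}

Finally, Theorem~\ref{thm:lb} shows that bounding the degree does not help in standard lower-bounded closure systems, unless $\mathsf{P}=\mathsf{NP}$.

Let us describe the techniques and their origin.
From~\cite{DOV25} we take the idea of blocking the few implications around an element by intersecting known solutions.
We replace their top-down procedure, which needs a topological order, by one saturation of all solutions together.
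For the conclusion-degree, this only calls for a different induction.
For the premise-degree, their transition combines $k+1$ solutions.
We save one of them by means of an ordering of the ground set, which we show to exist in every convex geometry.

Our lower bound splits the variables into $k$ groups, as in~\cite{PW10}.
As in~\cite{Bab26}, a positive instance reveals itself through additional irreducible closed sets; the new difficulty is to keep both degrees at most $k$.
The closest bound of this form is due to Mary~\cite{Mar26}: under SETH, listing the minimal transversals of hypergraphs with edges of size at most $2t$, for $t\ge 2$, requires exponent at least $t$ in the number of solutions.
Neither that result nor Babin's bounds the degrees.

Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:sat} describes the algorithm.
Sections~\ref{sec:cdeg} and~\ref{sec:pdeg} prove Theorem~\ref{thm:main}.
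Theorems~\ref{thm:conn}, \ref{thm:lower} and~\ref{thm:reverse} are proved in Sections~\ref{sec:conn}, \ref{sec:lower} and~\ref{sec:reverse}, respectively.
Section~\ref{sec:disc} deals with lower-bounded systems and open questions.

\section{Preliminaries}\label{sec:prelim}

The ground set $X$ is finite and non-empty, and $n:=|X|$.
We write $Y+x$ for $Y\cup\{x\}$ and $Y-x$ for $Y\setminus\{x\}$.
For a family $\F$ of sets, $\gen{\F}$ is the family of all unions of members of $\F$, including $\emptyset$.

\paragraph{Closed and open sets.}
A \emph{closure system} $(X,\C)$ is a family $\C$ of subsets of $X$, called \emph{closed}, which contains $X$ and is stable under intersection.
We assume $\emptyset\in\C$.
The smallest closed superset of $Y$ is denoted $\phi(Y)$.
A closed set other than $X$ is \emph{irreducible} if it is not the intersection of two strictly larger closed sets.

We mostly work with the complements of closed sets, which we call \emph{open}.
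Unions of open sets are open, and the largest open subset of $Y$ is $\inte(Y):=X\setminus\phi(X\setminus Y)$.
A set is \emph{$x$-minimal} if it is an inclusion-wise minimal open set containing $x$.
It is well known that the complements of the irreducible closed sets are exactly the sets that are $x$-minimal for some $x$; see, e.g., \cite[Section~2]{DOV25}.
We call them \emph{irreducible open sets}.
Every open set is a union of such sets, and none of them is a union of smaller open sets.
Hence a family $\F$ of irreducible open sets contains all of them if and only if every open set lies in $\gen{\F}$.
We then say that $\F$ is \emph{complete}.

If $x\in\inte(Y)$, an $x$-minimal subset of $Y$ is found by scanning the elements $y\in Y$ and replacing $Y$ by $Y-y$ whenever $x\in\inte(Y-y)$.
We denote the result of this \emph{greedy reduction} by $\GR_x(Y)$.

\paragraph{Convex geometries.}
A closure system is a \emph{convex geometry} if each non-empty open set $W$ has an element $x$ such that $W-x$ is open; the open sets then form an antimatroid.
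The \emph{extreme points} of a closed set $C$ are the members of $\ex(C):=\{x\in C: C-x\in\C\}$.

\begin{proposition}[{\cite[Theorem 2.1]{EJ85}}]\label{prop:ex}
If $C$ is a closed set of a convex geometry and $Y\subseteq C$, then $\phi(Y)=C$ if and only if $\ex(C)\subseteq Y$.
\end{proposition}

A \emph{shelling} is an ordering $u_1,\dots,u_n$ of $X$ whose \emph{prefixes} $U_j:=\{u_1,\dots,u_j\}$, $0\le j\le n$, are all open.

\paragraph{Implicational bases.}
An \emph{implication} $A\to B$ consists of two disjoint non-empty subsets of $X$, its \emph{premise} $A$ and its \emph{conclusion} $B$.
A set $\Sigma$ of implications is an \emph{(implicational) base} of the closure system formed by the sets $C$ such that $A\subseteq C$ entails $B\subseteq C$ for all $A\to B\in\Sigma$.
We will constantly use the complementary form of this definition:
\begin{quote}
$W$ is open if and only if, for all $A\to B\in\Sigma$, if $W$ meets $B$ then $W$ meets $A$.
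\end{quote}
When several systems are involved, we speak of $\Sigma$-open and $\Sigma$-closed sets.
The size of the base is $N:=|X|+|\Sigma|$, and $\phi$ can be evaluated in $\poly(N)$ time.
An implication $A\to B$ is \emph{valid} if $B\subseteq\phi(A)$.
A base is \emph{minimum} if no base of the same system has fewer implications.
It is \emph{acyclic} if there is no directed cycle in the digraph having an arc from $a$ to $b$ whenever $a\in A$ and $b\in B$ for some $A\to B\in\Sigma$.

The \emph{premise-degree} $\pdeg(\Sigma)$ is the largest number of distinct premises containing the same element.
The \emph{conclusion-degree} $\cdeg(\Sigma)$ is the largest number of implications whose conclusions contain the same element.
The \emph{degree} is the largest number of implications in which the same element occurs.
For a closure system, each parameter is the minimum over all its bases.
These are the conventions of~\cite{DOV25}.

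\section{Saturation procedure}\label{sec:sat}

Fix a closure system and a shelling of it.
A \emph{variant} of a set $G\subseteq X$ is a set of the form
\[
(G\cup U_j\cup\{a\})\setminus Y,\qquad\text{where } 0\le j\le n,\ a\in X,\ Y\subseteq X,\ |Y|\le1.
\]
Each set has $O(n^3)$ variants, so the family
\[
\N(G):=\{\GR_x(Z): Z\text{ is a variant of }G,\ x\in\inte(Z)\}
\]
can be computed in $\poly(N)$ time.
A family $\F$ of irreducible open sets is \emph{$k$-saturated} if $\N(G)\subseteq\F$ whenever $G$ is a union of at most $k$ members of $\F$, including $G=\emptyset$.

The set $\inte(Z)$ is the union of the sets $\GR_x(Z)$, and each non-empty prefix is a variant of $\emptyset$.
This gives the following.

\begin{observation}\label{obs:sat}
Let $\F$ be $k$-saturated.
If $Z$ is a variant of a union of at most $k$ members of $\F$, then $\inte(Z)\in\gen{\F}$.
In particular, all prefixes of the shelling lie in $\gen{\F}$.
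\end{observation}

\begin{lemma}\label{lem:algo}
Given a base, a shelling and $k\ge1$, the members of some $k$-saturated family can be enumerated with $i^\text{th}$ delay $i^{k-1}\cdot\poly(N)$.
\end{lemma}

\begin{proof}
Any union of subsets of $X$ is a union of at most $n$ of them, so we may assume $k\le n$.
We maintain a list $P_1,P_2,\dots$ of distinct sets, initially $\N(\emptyset)$.
We also store it in a trie, so that a membership test takes $O(n)$ time.
At step $i=1,2,\dots$, we stop if the list has fewer than $i$ members.
Otherwise we output $P_i$.
Then, for each subfamily of $\{P_1,\dots,P_i\}$ that contains $P_i$ and has at most $k$ members, we compute its union $G$ and append the new members of $\N(G)$ to the list.

There are at most $i^{k-1}$ such subfamilies, which gives the delay.
Each non-empty subfamily of the final list with at most $k$ members is handled when its last member is output.
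So the final list is $k$-saturated.
\end{proof}

It remains to show that saturated families are complete.
In this task we may use any base of the geometry, since saturation only depends on the open sets and on the shelling.

\section{Bounded conclusion-degree}\label{sec:cdeg}

In this case any shelling will do.
The argument is that of \cite[Lemma~5.1]{DOV25}, with an induction on open sets in place of the topological order.

\begin{lemma}\label{lem:step}
Let $\F$ be a family of irreducible open sets of a convex geometry.
If $\F$ is not complete, there are $V\in\gen{\F}$ and $x\notin V$ such that $V+x$ is open and not in $\gen{\F}$.
\end{lemma}

\begin{proof}
Let $W$ be a minimal open set outside $\gen{\F}$.
It is not empty, so $V:=W-x$ is open for some $x\in W$.
By minimality, $V\in\gen{\F}$.
\end{proof}

\begin{lemma}\label{lem:cdeg}
In a convex geometry of conclusion-degree at most $k$, every $k$-saturated family $\F$ is complete.
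\end{lemma}

\begin{proof}
Suppose not, and take $V$ and $x$ as in Lemma~\ref{lem:step}.
Let $\Sigma$ be a base with $\cdeg(\Sigma)\le k$.
If $A\to B\in\Sigma$ and $x\in B$, then $A$ meets $V+x$, and hence $V$ because $x\notin A$.
For each such implication, pick a member of $\F$ that is included in $V$ and meets $A$.
Let $G$ be the union of these at most $k$ sets.
Then $G+x$ is open and is a variant of $G$, so it lies in $\gen{\F}$ by Observation~\ref{obs:sat}.
Thus $V+x=V\cup(G+x)\in\gen{\F}$, a contradiction.
\end{proof}

\section{Bounded premise-degree}\label{sec:pdeg}

Suppose that we delete an element $y$ from a known solution.
Up to $k$ premises containing $y$ must then be met again, and using one known solution for each of them leads to exponent $k+1$.
We choose the shelling so that one of these premises can be met with a prefix and one more element.

A shelling is \emph{adapted} to a set $\Sigma$ of implications if every $u_j$ that belongs to some premise of $\Sigma$ belongs to a premise $A$ such that
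\begin{equation}\label{eq:adapted}
A\text{ meets }U_{j-1},\quad\text{or}\quad U_{j-1}+a\text{ is $\Sigma$-open for every }a\in A.
\end{equation}

\begin{lemma}\label{lem:shelling}
In a convex geometry, with $\poly(n)$ time and evaluations of $\phi$, one can compute a shelling and a family $\mathcal{A}$ of inclusion-wise minimal non-closed sets with the following property.
The shelling is adapted to every set of valid implications having all members of $\mathcal{A}$ among its premises.
In particular, it is adapted to every base of the geometry.
\end{lemma}

\begin{proof}
Suppose that the open set $U_{j-1}\ne X$ has been built, and let $K:=X\setminus U_{j-1}$.
If $C\subseteq K$ is closed and $e\in\ex(K)$, then $C-e=C\cap(K-e)$ is closed.
Hence every subset of a closed subset of $\ex(K)$ is closed.

If $\ex(K)=K$, let $u_j$ be any element of $K$.
All subsets of $K$ are closed, whereas the premise of a valid implication is not.
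So every such premise meets $U_{j-1}$ and satisfies~\eqref{eq:adapted}.

Otherwise $\ex(K)$ is not closed, as its closure is $K$ by Proposition~\ref{prop:ex}.
Delete elements from $\ex(K)$ one at a time, as long as the set remains non-closed.
By the first paragraph, the resulting set $A$ is a minimal non-closed set.
It is not empty.
Add $A$ to $\mathcal{A}$ and let $u_j$ be any of its elements.
Since $A\subseteq\ex(K)$, the set $U_{j-1}+a$ is open for all $a\in A$, and hence $\Sigma$-open for every set $\Sigma$ of valid implications.
So $A$ satisfies~\eqref{eq:adapted}.
In both cases $u_j\in\ex(K)$, so $U_j$ is open.

Finally, let $\Sigma$ be a base and $A\in\mathcal{A}$.
As $A$ is not closed, it includes a premise of $\Sigma$.
This premise is not closed either, so it equals $A$.
\end{proof}

The next lemma is the core of the proof.
It does not assume that $\Sigma$ defines a convex geometry, which will matter in Section~\ref{sec:reverse}.

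\begin{lemma}\label{lem:pdeg}
Let $\Sigma$ be a set of implications with $\pdeg(\Sigma)\le k$, where $k\ge1$, and let $\F$ be a family of $\Sigma$-open sets.
Fix a shelling adapted to $\Sigma$ whose prefixes lie in $\gen{\F}$.
If some $\Sigma$-open set is not in $\gen{\F}$, then some variant of a union of at most $k$ members of $\F$ is $\Sigma$-open and not in $\gen{\F}$.
\end{lemma}

\begin{proof}
Here open means $\Sigma$-open.
Let $W$ be a \emph{maximal} open set outside $\gen{\F}$.
Choose $x\in W$ such that no member of $\F$ included in $W$ contains $x$.
Since $W\neq U_n$, there is a first element $y=u_j$ of the shelling outside $W$.
The set $W+y=W\cup U_j$ is open, so it lies in $\gen{\F}$ by maximality.
For each $z\in W$ we may thus fix $P_z\in\F$ with $z\in P_z\subseteq W+y$.

Let $A_1,\dots,A_r$ be the premises that contain $y$ and meet $W$, so that $r\le k$.
Pick $a_t\in A_t\cap W$ for each $t$.
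We define a set $G$ and an element $a$ as follows.
\begin{itemize}
\item If $r<k$, let $G:=P_x\cup P_{a_1}\cup\dots\cup P_{a_r}$ and $a:=y$.
\item If $r=k$, then $A_1,\dots,A_k$ are all the premises containing $y$.
One of them, say $A_k$, satisfies~\eqref{eq:adapted}.
If $A_k$ meets $U_{j-1}$, which is a subset of $W$, we take $a_k$ in $A_k\cap U_{j-1}$.
In either case of~\eqref{eq:adapted}, the set $U_{j-1}+a_k$ is then open.
Let $G:=P_x\cup P_{a_1}\cup\dots\cup P_{a_{k-1}}$ and $a:=a_k$.
\end{itemize}
In both cases $G$ is a union of at most $k$ members of $\F$.
Moreover, $H:=G\cup U_j\cup\{a\}$ is an open subset of $W+y$ containing $x,a_1,\dots,a_r$.

Consider the variant $Z:=H-y$ of $G$.
Since $x\in Z\subseteq W$, the choice of $x$ gives $Z\notin\gen{\F}$.
To see that $Z$ is open, let $A\to B\in\Sigma$ be such that $B$ meets $Z$.
Both $H$ and $W$ are open supersets of $Z$, so $A$ meets both.
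If $y\notin A$, then $A$ meets $H-y=Z$.
If $y\in A$, then $A=A_t$ for some $t$, and $a_t\in A\cap Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the shelling of Lemma~\ref{lem:shelling}.
Enumerate a $k$-saturated family $\F$ by Lemma~\ref{lem:algo}, and output the complements of its members.
If the conclusion-degree is at most $k$, then $\F$ is complete by Lemma~\ref{lem:cdeg}.
Otherwise, the geometry has a base $\Sigma$ with $\pdeg(\Sigma)\le k$, and the shelling is adapted to it.
By Observation~\ref{obs:sat}, $\gen{\F}$ contains all prefixes and all open variants of unions of at most $k$ members of $\F$.
By Lemma~\ref{lem:pdeg} it contains every open set, so $\F$ is complete.
\end{proof}

\section{Bounded connectivity}\label{sec:conn}

The \emph{incidence digraph} $D(\Sigma)$ has a vertex for each element and a vertex for each distinct premise.
It has arcs from $a$ to $A$ and from $A$ to $b$ whenever $A\to B\in\Sigma$, $a\in A$ and $b\in B$.
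The \emph{connectivity} of $\Sigma$ is the least $\kappa$ such that, for all distinct $x,y\in X$, some set of at most $\kappa$ vertices other than $x$ and $y$ meets every directed path from $y$ to $x$.
By Menger's theorem, this is the largest number of internally disjoint paths from one element to another, and it can be computed in polynomial time.

The premises containing $y$ form such a separator, and so do the premises of the implications concluding $x$.
Hence $\kappa\le\min(\pdeg(\Sigma),\cdeg(\Sigma))$.
On the other hand, $\kappa\le1$ whenever $D(\Sigma)$ is an oriented forest, whatever its degrees.
Theorem~\ref{thm:conn} follows from Lemmas~\ref{lem:algo} and~\ref{lem:shelling} and the next lemma.

\begin{lemma}
If a convex geometry has a base $\Sigma$ of connectivity $\kappa$, then every $(\kappa+1)$-saturated family $\F$ is complete.
\end{lemma}

\begin{proof}
Suppose not.
Take $x$ and $V$ as in Lemma~\ref{lem:step}, with $V$ maximal for this $x$.
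Let $y=u_j$ be the first element of the shelling outside $V$.
Then $V+y=V\cup U_j\in\gen{\F}$, so $y\ne x$.
The set $V+x+y$ is open, so it lies in $\gen{\F}$ by the maximality of $V$.
Fix $P\in\F$ with $x\in P\subseteq V+x+y$.

Let $S$ be a set of at most $\kappa$ vertices separating $y$ from $x$ as above.
For each element of $S$ that lies in $V$, pick a member of $\F$ that contains it and is included in $V$.
For each premise in $S$ that meets $V$, pick a member of $\F$ that meets it and is included in $V$.
Let $Q$ be the union of these at most $\kappa$ sets.
Let $R$ be the set of elements of $P\setminus S$ from which $x$ can be reached in $D(\Sigma)-S$.
Then $x\in R$ and $y\notin R$, so $R\subseteq V+x$.

We claim that $R\cup Q$ is open.
As $Q$ is open, it suffices to consider $A\to B\in\Sigma$ with some $b\in B\cap R$, and to show that $A$ meets $R\cup Q$.
We may assume $x\notin A$.
Since $V+x$ is open, $A$ meets $V$.
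So if $A\in S$, then $A$ meets $Q$.
If $A\notin S$, take $a\in A\cap P$, which exists as $P$ is open.
If $a\notin S$, then $a$ reaches $x$ through $A$ and $b$, so $a\in R$.
If $a\in S$, then $a\notin\{x,y\}$, so $a\in V$ and hence $a\in Q$.
This proves the claim.

The set $Z:=(P\cup Q)-y$ is a variant of $P\cup Q$, and $R\cup Q\subseteq Z\subseteq V+x$.
So $\inte(Z)$ contains $x$, and it lies in $\gen{\F}$ by Observation~\ref{obs:sat}.
Thus $V+x=V\cup\inte(Z)\in\gen{\F}$, a contradiction.
\end{proof}

\section{Optimality of the exponent}\label{sec:lower}

Both parts of Theorem~\ref{thm:lower} come from one reduction, starting from the following problem.

\begin{quote}
\textsc{Colorful Hitting Set}\\
\textbf{Input:} A hypergraph with edges $E_1,\dots,E_m$, where $m\ge1$, whose vertices are partitioned into $h$ classes of size $q\ge2$.\\
\textbf{Question:} Is there a set with one vertex in each class that meets every edge?
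\end{quote}

Fix an instance and an integer $k$ with $2\le k\le h$.
Distribute the classes into $k$ non-empty \emph{groups} of at most $g:=\lceil h/k\rceil$ classes each.
We build one program per group, in such a way that an open set containing a node of a program contains an execution starting at that node.
The ground set $X$ consists of \emph{signals}, \emph{nodes}, and a \emph{root} $r$.

\paragraph{Signals.}
For each group $i$ and each edge $E_j$ there is a signal $p_{i,j}$, which reports that group $i$ misses $E_j$.
For each ordered pair $(v,w)$ of distinct vertices of the same class there are signals $\sigma_0(v,w),\dots,\sigma_m(v,w)$, which report that $v$ is chosen rather than $w$.
We add the implications
\[
\sigma_{j-1}(v,w)\to\sigma_j(v,w)\qquad(1\le j\le m).
\]
Thus an open set containing $\sigma_j(v,w)$ contains its \emph{lower copies} $\sigma_{j'}(v,w)$, $j'<j$.
The \emph{conflicts} are the sets $\{\sigma_0(v,w),\sigma_0(w,v)\}$ and the sets $\{p_{1,j},\dots,p_{k,j}\}$.
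They are pairwise disjoint.

\paragraph{Nodes.}
A node $u$ has one of four types, each with its own implications.
\begin{itemize}
\item A \emph{choice} has a non-empty set $A$ of successors, and the implication $A\to u$.
\item An \emph{emitter} of a signal $\sigma$ has one successor $u'$, and the implications $\sigma\to u$ and $u'\to u$.
\item A \emph{test} of a set $K$ of signals has one successor $u'$, and the implications $\{u',\sigma\}\to u$ for $\sigma\in K$.
So an open set containing $u$ contains $u'$ or includes $K$.
\item A \emph{terminal} has no successor and no implication.
\end{itemize}
The successor of a test is always a \emph{relay}, by which we mean a choice with a single successor and no other predecessor.
Relays are left implicit in the description below.

\paragraph{Programs.}
For an edge $E_j$ and a class $V$, the \emph{query} $(j,V)$ is built as follows.
It starts with a sequence of tests, one for each set $\{\sigma_j(v,w),\sigma_j(w,v)\}$ with distinct $v,w\in V$.
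Then comes a choice between $q$ branches, one for each $v\in V$.
The branch of $v$ is a sequence of $q-1$ emitters, one for each $\sigma_j(v,w)$ with $w\in V-v$.

The program $\Pi_i$ of group $i$ has stages $1,\dots,m+1$, the last one being a terminal.
For $j\le m$, stage $j$ consists of the queries $(j,V)$ for the classes $V$ of the group, in a fixed order, followed by an emitter of $p_{i,j}$ which leads to stage $j+1$.
If $v\in E_j$, the branch of $v$ leads directly to stage $j+1$.
Otherwise it leads to the next query of stage $j$, or to the emitter of $p_{i,j}$ if there is none.

The program $\Pi_1$ starts at stage $1$.
Each of $\Pi_2,\dots,\Pi_k$ starts with a sequence of tests, one for each conflict, and then proceeds to stage $1$.
The conflicts are tested in the same order in all these programs.
Finally, we add the implication $u\to r$ for the first node $u$ of each program, and we merge implications having the same premise.
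Let $\Sigma$ be the resulting base.
It is computed in polynomial time.

\begin{lemma}\label{lem:degrees}
The base $\Sigma$ belongs to $\B_k$.
\end{lemma}

\begin{proof}
The successor relation has no cycle.
Each arc defined by $\Sigma$ goes from a signal to a higher copy or to a node, or from a node to a predecessor or to $r$.
So $\Sigma$ is acyclic.

A relay lies in at most $k$ premises and in one conclusion.
Any other node lies in one premise and in at most $k$ conclusions.
This premise is a singleton, except for the first node of a branch.
A signal of a conflict lies in no conclusion and in $k$ premises: its singleton, and one premise in each of $\Pi_2,\dots,\Pi_k$.
A signal $\sigma_j(v,w)$ with $j\ge1$ lies in one conclusion and in two premises: its singleton, and one premise of a test.
The root lies in $k$ conclusions and in no premise.
\end{proof}

Let $W$ be open and let $u\in W$ be a node.
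A \emph{$W$-run} from $u$ is a path that starts at $u$, follows successors inside $W$, and stops at the first node that is a terminal or a test of a subset of $W$.
Such a path exists since $W$ is open.
Its \emph{trace} consists of its nodes, the signals of its emitters, the set tested by its last node if that node is a test, and the lower copies of all these signals.
The trace depends only on the path.
It is included in $W$, and inspecting the four types of nodes shows that it is open.

\begin{lemma}\label{lem:consistent}
Suppose that a $W$-run enters two queries $(j,V)$ and $(j',V)$ at their first nodes, and takes the branches of $v$ and $w$ there, respectively.
Then $v=w$.
\end{lemma}

\begin{proof}
Suppose that $j<j'$ and $v\ne w$.
A run never stops at an emitter, so $W$ contains $\sigma_j(v,w)$ and $\sigma_{j'}(w,v)$, and hence also $\sigma_j(w,v)$.
The run therefore stops at a test of the query $(j,V)$, a contradiction.
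\end{proof}

\begin{lemma}\label{lem:correct}
The following are equivalent:
(a) the instance is positive;
(b) some open set contains $r$ and includes no conflict;
(c) some irreducible open set contains $r$ and includes no conflict.
\end{lemma}

\begin{proof}
Passing to an $r$-minimal subset shows that (b) and (c) are equivalent.

Let $T$ be a solution.
In each program, follow the path from the first node to the terminal that always takes the branch of the vertex of $T$.
Let $W$ consist of $r$, the nodes of these paths, the signals of their emitters, and the lower copies of these signals.
Then $W$ is open, and it contains $\sigma_0(v,w)$ only if $v\in T$.
For each $j$, some group $i$ contains a vertex of $T\cap E_j$, and then $p_{i,j}\notin W$.
So $W$ includes no conflict.

Conversely, let $W$ be as in (b).
It contains the first node of each program; fix a $W$-run from each of these nodes.
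Any open set including a tested set includes a conflict, so all $k$ runs reach their terminals.
By Lemma~\ref{lem:consistent}, they choose at most one vertex in each class.
For each $j$ some $p_{i,j}$ is not in $W$, so the run in $\Pi_i$ chooses a vertex of $E_j$.
The chosen vertices thus extend to a solution.
\end{proof}

\begin{lemma}\label{lem:count}
If the instance is negative, then $\Sigma$ has at most $2n^2q^{g+1}$ irreducible open sets.
\end{lemma}

\begin{proof}
Fix a node $u$, and consider all $W$-runs from $u$, over all open sets $W\ni u$.
By Lemma~\ref{lem:consistent}, such a run is determined by its last node, the branch it takes in the query containing $u$ (if any), and one vertex in each class of the group.
So there are at most $\rho:=nq^{g+1}$ of them.
A $u$-minimal set $W$ equals the trace of any $W$-run from $u$.
Hence there are at most $\rho$ such sets.
For a signal $\sigma$, there is exactly one $\sigma$-minimal set.

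Now let $W$ be $r$-minimal.
Take a $W$-run from the first node of each program.
The $k$ traces and $r$ form an open subset of $W$, which must be $W$ itself.
By Lemma~\ref{lem:correct}, $W$ includes a conflict.
Let $K$ be the first such conflict in the testing order.
The runs in $\Pi_2,\dots,\Pi_k$ all stop at the test of $K$.
So $W$ is determined by $K$ and by the run in $\Pi_1$, which leaves at most $n\rho$ possibilities.
The total is at most $2n\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that we have an algorithm for \icsenum{} as in (i) or (ii).
By Lemma~\ref{lem:degrees} it applies to $\Sigma$.
Run it for the time allowed by its bound when $s=2n^2q^{g+1}$.
If it has not stopped, the instance is positive by Lemma~\ref{lem:count}.
If it has stopped, we read the answer from its output by Lemma~\ref{lem:correct}.

In case (i), as $g+1\le h/k+2$, this solves \textsc{Colorful Hitting Set} in time $q^{ch/k}$ times a polynomial in the size of the instance.
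CNF satisfiability is the case $q=2$, with a class of two literals for each variable and an edge for each clause.
Formulas with fewer than $k$ variables are solved directly.

In case (ii), take $k=h$, so that $g=1$.
We obtain a fixed-parameter algorithm for \textsc{Colorful Hitting Set} with parameter $h$.
Deciding whether a hypergraph has a hitting set of size at most $h$ is $\mathsf{W[2]}$-complete~\cite[Chapter~13]{CFK15}.
It reduces to the colorful problem by using $h$ copies of the vertex set as classes, and replacing each edge by the union of its copies.
\end{proof}

\section{Generating a minimum implicational base}\label{sec:reverse}

In this section a convex geometry is given by its irreducible closed sets, from which $\phi$ is evaluated in $O(sn)$ time.

\subsection{Premise-degree}

We add one implication per counterexample, in the manner of~\cite{AFP92} and \cite[Section~7]{DOV25}.
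The intermediate sets of implications need not define convex geometries, but Lemma~\ref{lem:pdeg} still applies to them.

Call a set $E$ \emph{essential} if $E=\ex(\phi(Y))$ for some non-closed set $Y$ such that $Y-e$ is closed for all $e\in E$.
We then call $E\to\phi(E)\setminus E$ an \emph{essential implication}.
By Proposition~\ref{prop:ex}, we have $E\subseteq Y$ and $\phi(E)=\phi(Y)$.
In particular, each minimal non-closed set $A$ is essential: the set $\ex(\phi(A))$ is a non-closed subset of $A$, so it equals $A$, and we may take $Y=A$.
The role of these implications is known~\cite{Wil94,MNV26}; we prove what we need.

\begin{lemma}\label{lem:essential}
Let $\Gamma$ be a set of essential implications of a convex geometry.
\begin{enumerate}[(a)]
\item Every base $\Sigma$ satisfies $|\Gamma|\le|\Sigma|$ and $\pdeg(\Gamma)\le\pdeg(\Sigma)$.
\item From a set that is $\Gamma$-closed but not closed, one can compute an essential implication outside $\Gamma$ with $\poly(n)$ time and evaluations of $\phi$.
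\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $E$ and $Y$ be as in the definition.
Some $A\to B\in\Sigma$ has $A\subseteq Y$ and $B\not\subseteq Y$.
If some $e\in E$ were not in $A$, the closed set $Y-e$ would include $A$ and hence $B$.
So $E\subseteq A\subseteq Y$, which gives $E=\ex(\phi(A))$.
Thus each essential set is included in a premise of $\Sigma$ that determines it, and both inequalities follow.

(b) Let $Y$ be the given set.
While $Y-e$ is non-closed for some $e\in\ex(\phi(Y))$, replace $Y$ by $Y-e$.
The new set equals $Y\cap(\phi(Y)-e)$, so it remains $\Gamma$-closed.
At the end, $E:=\ex(\phi(Y))$ is essential.
The $\Gamma$-closed set $Y$ includes $E$ but not $\phi(E)$, so the implication of $E$ is not in $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reverse}(i)]
Store the family $\F$ of all irreducible open sets in a trie.
Compute the shelling and the family $\mathcal{A}$ of Lemma~\ref{lem:shelling}, and let $\Gamma$ initially consist of the essential implications with premises in $\mathcal{A}$.
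We only add essential implications to $\Gamma$.
So the shelling remains adapted to $\Gamma$, and Lemma~\ref{lem:essential}(a) gives $\pdeg(\Gamma)\le k$, whence $|\Gamma|\le kn$.

In each round, we go through all $\Gamma$-open variants $Z$ of unions of at most $\max(1,\pdeg(\Gamma))$ members of $\F$.
For each $x\in Z$, we compute $\GR_x(Z)$ in the closure system of $\Gamma$ and look it up in $\F$.

If all these sets are found, then every such $Z$ lies in $\gen{\F}$.
By Lemma~\ref{lem:pdeg}, every $\Gamma$-open set is then open.
As $\Gamma$ is valid, it is a base, and it is minimum by Lemma~\ref{lem:essential}(a).

Otherwise we hold a minimal $\Gamma$-open set $P$ containing some $x$, with $P\notin\F$.
Since open sets are $\Gamma$-open, $P$ would be $x$-minimal in the geometry if it were open.
So it is not open.
We apply Lemma~\ref{lem:essential}(b) to $X\setminus P$, enlarge $\Gamma$, and start a new round.
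There are at most $kn+1$ rounds, each taking time $s^k\cdot\poly(n,k)$.
\end{proof}

For acyclic geometries, the critical base sought in~\cite{DOV25} can be computed from any base in polynomial time~\cite{HK95}.
It is therefore obtained within the same bound.

\subsection{Conclusion-degree}

We now arrange tests in a cycle, so that a base defines a convex geometry when a given formula is unsatisfiable.
This is related to Bichoupan's theorem that recognizing the bases of convex geometries is $\mathsf{coNP}$-complete~\cite{Bic22}.
Here we must also be able to list the irreducible sets.

\begin{proof}[Proof of Theorem~\ref{thm:reverse}(ii)]
By~\cite{VV86} and the standard parsimonious reduction to 3-CNF, we have $\mathsf{NP}=\mathsf{RP}$ if satisfiability can be decided in polynomial time for 3-CNF formulas promised to have at most one satisfying assignment.
Let $\psi$ be such a formula, with non-empty clauses and variables $v_1,\dots,v_h$, where $h\ge2$.
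Let $L$ be the set of its $2h$ literals; we view assignments as subsets of $L$.
The \emph{conflicts} $K_1,\dots,K_t$ are now the pairs $\{v_i,\bar v_i\}$ and, for each clause, the set of negations of its literals.

For each $i$, create a node $c_i$ followed by $t$ nodes testing $K_1,\dots,K_t$.
Concatenate these $h$ sequences into one directed cycle with node set $Z$, and let $u'$ denote the successor of $u$.
The base $\Sigma_0$ on $L\cup Z$ consists of
\[
c_i'\to c_i,\qquad \{v_i,\bar v_i\}\to c_i,\qquad\text{and}\qquad \{u',\ell\}\to u\quad\text{whenever $u$ tests $K$ and $\ell\in K$}.
\]
It has conclusion-degree at most $3$.
Let $\Op$ be the family of $\Sigma_0$-open sets that avoid $Z$ or include a conflict.
It is stable under union, and contains $\emptyset$ and $L\cup Z$.

Let $\T\subseteq\Op$ consist of the singletons of $L$ and of the $\Sigma_0$-open sets of the following form: a path of at most $t+1$ nodes of the cycle ending at a test, the conflict of that test, and at most one further literal.
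This family can be computed in polynomial time.
We claim that $\Op=\gen{\T}$.
Indeed, let $W\in\Op$ and $u\in W\cap Z$.
Follow the cycle from $u$ to the first test of a conflict included in $W$.
This path lies in $W$.
It has at most $t+1$ nodes, so it contains at most one node $c_i$.
Together with that conflict and, if needed, a literal of $v_i$ lying in $W$, it forms a member of $\T$ that contains $u$ and is included in $W$.
The claim follows.

Each member of $\T$ can be built from $\emptyset$ one element at a time within $\Op$: add its literals, and then its nodes from last to first.
By taking unions, the same holds for every member of $\Op$.
Hence $\Op$ is the family of open sets of a convex geometry.
Its irreducible open sets are the members of $\T$ that are not unions of smaller members, so they can be computed in polynomial time.

A $\Sigma_0$-open set outside $\Op$ meets $Z$ and includes no conflict.
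It therefore includes $Z$, and its literals form a satisfying assignment.
Conversely, $Z\cup\alpha$ is such a set for any satisfying assignment $\alpha$.
So $\Sigma_0$ is a base of our geometry if and only if $\psi$ is unsatisfiable.
If $\psi$ has the unique satisfying assignment $\alpha$, then adding $L\setminus\alpha\to Z$ to $\Sigma_0$ gives a base.
Indeed, this implication excludes $Z\cup\alpha$, and it excludes no member of $\Op$ because $\alpha$ includes no conflict.

In both cases the geometry has conclusion-degree at most $4$.
Given any base of it, we decide $\psi$ by testing whether that base is equivalent to $\Sigma_0$, which takes polynomial time.
\end{proof}

\section{Discussion}\label{sec:disc}

Theorem~\ref{thm:main} does not extend to all closure systems unless $\mathsf{P}=\mathsf{NP}$, by \cite[Theorem~8.3]{DOV25} and~\cite{Bab26}.
That reduction splits each element into copies having the same closure.
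It thus leaves open the \emph{standard} systems, in which $\phi(a)-a$ is closed for every $a$, and in particular the lower-bounded ones proposed in~\cite{DOV25}.

In a standard system, write $b\mathrel{D}a$ if $a\ne b$ and some $b$-minimal set $P$ satisfies $P\cap\phi(a)=\{a\}$.
This is the usual $D$-relation, expressed with open sets.
The system is \emph{lower-bounded} if and only if $D$ has no cycle~\cite{FJN95}.

\begin{theorem}\label{thm:lb}
Unless $\mathsf{P}=\mathsf{NP}$, there is no output-polynomial algorithm for \icsenum{} on standard lower-bounded closure systems given by a base of degree at most $5$.
\end{theorem}

\begin{proof}
Unless $\mathsf{P}=\mathsf{NP}$, there is no such algorithm for acyclic bases with singleton conclusions \cite[Corollary~7.4]{Bab26}.
Let $\Sigma=\{A_i\to b_i:1\le i\le m\}$ be such a base on $X$, and let $d,e$ be two new elements.
For each $v\in X\cup\{d,e\}$, create a \emph{block} $[v]:=\{v^0,\dots,v^m\}$ and \emph{guards} $z_v^1,\dots,z_v^m$.
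Let $\Sigma'$ consist of the implications
\[
v^i\to v^{i-1},\qquad \{v^{i-1},z_v^i\}\to v^i,\qquad \{a^i:a\in A_i\cup\{d,e\}\}\to b_i^{\,i}
\]
for all $v$ and $1\le i\le m$, together with
\[
d^0\to\{z_v^i:v\ne d,\ 1\le i\le m\},\qquad e^0\to\{z_d^i:1\le i\le m\}.
\]
It has degree at most $5$.
Let $\phi'$ be its closure operator.
Every set of guards is closed.
The set $\phi'(v^i)$ consists of $v^0,\dots,v^i$ and, if $v\in\{d,e\}$, of the guards implied by $v^0$.
So the system is standard.

An open set meets each block in a possibly empty suffix.
If this suffix starts at $v^j$ with $j>0$, the set contains $z_v^j$.
For a guard $z=z_v^i$, the only $z$-minimal set is $[d]+z$ if $v\ne d$, and $[e]+z$ if $v=d$.
Now let $P$ be $v^i$-minimal.
There are two cases.
\begin{enumerate}[(1)]
\item $P$ includes $[d]$ or $[e]$.
Let $P\cap[v]$ start at $v^j$.
Take this suffix, the guard $z_v^j$ if $j>0$, and those of $[d]$ and $[e]$ that are included in $P$.
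They form an open subset of $P$ containing $v^i$, which must be $P$.
So this case gives polynomially many sets.
\item $P$ includes neither $[d]$ nor $[e]$.
Then it has no guard, so it is a union of blocks $[w]$ with $w\in X$.
Such a union is $\Sigma'$-open exactly when the corresponding subset of $X$ is $\Sigma$-open, and its open subsets are again such unions.
So the sets of this case correspond bijectively to the $v$-minimal sets of $\Sigma$.
\end{enumerate}
An output-polynomial algorithm for $\Sigma'$ thus gives one for $\Sigma$.

It remains to show that $D$ has no cycle.
Order the elements as follows: the guards, then $[d]$ and $[e]$, then the other blocks in a topological order of $\Sigma$ in which premises come first.
Order each block by increasing superscript.
Let $P$ witness $b\mathrel{D}a$, so that $b\notin\phi'(a)$.
We show that $a$ precedes $b$.

If $b$ were a guard, every element of $P$ would imply $b$.
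So $b=v^i$ for some $v$ and $i$.
If $a$ is a guard we are done, so let $a=w^j$.
If $w=v$, then $j<i$ because $b\notin\phi'(a)$.
Suppose that $w\ne v$.
If $v\in\{d,e\}$, then $P$ does not include the open set $[v]$, by minimality, so it contains a guard of $v$.
By~(1), $w$ is the other member of $\{d,e\}$.
This guard then lies in $P\cap\phi'(a)$, a contradiction.
Hence $v\in X$.
In case~(1) we get $w\in\{d,e\}$.
In case~(2), $w$ precedes $v$, since deleting all elements after $v$ from a $\Sigma$-open set leaves it open.
In both cases $a$ precedes $b$.
\end{proof}

Our bounds match for the premise-degree and for the conclusion-degree, but a gap of one remains for two other parameters.
Under SETH, the best exponent of $s$ for convex geometries lies between $d-1$ and $d$ for degree $d\ge3$, and between $\kappa$ and $\kappa+1$ for connectivity $\kappa\ge2$.
We do not know the exact values.
Besides, our procedure stores all the solutions, as do those of~\cite{DOV25}.

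\begin{question}
Can the irreducible closed sets of a convex geometry of bounded degree be enumerated in output-polynomial time and polynomial space?
\end{question}

\end{document}
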